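\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\de}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\br}{{\sf BRFP}}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Common fixed points via Julia's lemma]{Common boundary regular fixed points for holomorphic semigroups via Julia's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\phi_t)$ be a continuous semigroup of holomorphic self-maps of a smoothly bounded strongly convex domain. Abate and Bracci proved that an isolated boundary regular fixed point of one map $\phi_{t_0}$, $t_0>0$, is a boundary regular fixed point of every $\phi_t$. We give a short proof, based only on Julia's lemma and on the fact that holomorphic maps do not increase the Kobayashi distance. We also show that isolation cannot be dropped, even for repelling points.
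\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^N$ be a bounded domain. By a {\sl semigroup} on $D$ we mean a family $(\phi_t)_{t\geq0}$ of holomorphic self-maps of $D$, with $\phi_0={\sf id}_D$ and $\phi_{s+t}=\phi_s\circ\phi_t$, which depends continuously on $t$ for locally uniform convergence.

A point $p\in\de D$ is a {\sl boundary regular fixed point} (BRFP) of a holomorphic map $f\colon D\to D$ when $f$ has $K$-limit $p$ at $p$ and the dilation coefficient $\al_p(f)$ is finite; the definitions are recalled in Section~\ref{Sbrfp}. Such a point is {\sl isolated} when no other BRFP $q$ of $f$ with $\al_q(f)\leq\al_p(f)$ lies in some neighborhood of $p$.

In the unit disc, the K\"onigs function can be used to decide when a BRFP of one element of a semigroup is shared by the others (see \cite{CDP,CDP2}). In several variables the following was obtained by Abate and Bracci \cite[Theorem 1.1]{AB}.

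\begin{theorem}\label{main}
Let $(\phi_t)$ be a semigroup on a bounded strongly convex domain $D\subset\C^N$ with smooth boundary, and let $t_0>0$. Every isolated BRFP of $\phi_{t_0}$ is a BRFP of $\phi_t$ for all $t\geq0$.
\end{theorem}

The proof in \cite{AB}, the only one we know of, has three parts. The Denjoy--Wolff classification reduces the problem to repelling points. Backward iteration sequences, taken from \cite{AR} and constructed anew for rotational elliptic maps, show that the points $\phi_t(p)$ are BRFP's of $\phi_{t_0}$. Finally, the Julia--Wolff--Carath\'eodory theorem and the convergence of complex geodesics and of their left inverses show that $t\mapsto\phi_t(p)$ is continuous. Backward iteration has since been developed in Gromov hyperbolic spaces \cite{AFGK}, which offers another route to the second part.

The purpose of this note is to prove Theorem~\ref{main} without any of these tools, and without distinguishing cases. We take a sequence $z_n\to p$ which computes $\al_p(\phi_{t_0})$ and look at the arcs $\{\phi_t(z_n)\mid 0\leq t\leq t_0\}$. A single inequality, \eqref{key} below, shows that these arcs can accumulate only at BRFP's of $\phi_{t_0}$ with dilation coefficient at most $\al_p(\phi_{t_0})$ (Section~\ref{Sarcs}). Being connected, they must shrink to $p$, and the theorem follows (Section~\ref{Sproof}). Apart from basic properties of the Kobayashi distance, the only result we quote for the proof is the existence of horofunctions, which is already needed to define $K$-limits.

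The idea of playing connectedness against isolation comes from \cite{AB}. In the disc, the action of a commuting map on BRFP's with bounded dilation coefficient was studied by Bracci \cite{B}. Stopping an orbit as it leaves a small neighborhood of $p$ is a device from Poggi-Corradini's construction of backward orbits \cite{PC} (see also \cite{O,AR}). The lemmas of Section~\ref{Sbrfp} are known, and we prove them only to keep the note self-contained. Our contribution is Proposition~\ref{arcs}, which replaces both the backward orbits and the continuity of $t\mapsto\phi_t(p)$.

\section{Horofunctions and BRFP's}\label{Sbrfp}

From now on $D$ is as in Theorem~\ref{main}, $o\in D$ is a fixed base point, and $k$ is the Kobayashi distance of $D$, with the normalization $k_\D(0,r)=\frac12\log\frac{1+r}{1-r}$ in the disc. Holomorphic maps do not increase Kobayashi distances. Moreover, $k$ induces the usual topology, its closed balls are compact, and any two points are joined by a geodesic segment (see \cite[Chapters 2.3 and 2.6]{A}). In particular, $k(o,z_n)\to\infty$ if and only if $\{z_n\}$ has no limit point in $D$.

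We shall use the following result (see \cite{Ab2} or \cite[Theorem 2.6.47]{A}).

\begin{theorem}\label{horo}
For all $p\in\de D$ and $x\in D$ the limit
\[
h_p(x):=\lim_{w\to p}\,[k(x,w)-k(o,w)]
\]
exists.
\end{theorem}

The function $h_p$ is the {\sl horofunction} at $p$. By the triangle inequality, $|h_p(x)|\leq k(o,x)$ and
\begin{equation}\label{moving}
k(x_n,w_n)-k(o,w_n)\to h_p(x)\qquad\text{if } x_n\to x\in D \text{ and } w_n\to p.
\end{equation}

\begin{definition}
The {\sl $K$-regions} at $p\in\de D$ are the sets
\[
\{z\in D\mid h_p(z)+k(o,z)<\log M\},\qquad M>1.
\]
A holomorphic map $f\colon D\to D$ has {\sl $K$-limit} $q$ at $p$ if $f(z_n)\to q$ whenever $z_n\to p$ inside a $K$-region. Its {\sl dilation coefficient} $\al_p(f)\in(0,+\infty]$ is given by
\[
\tfrac12\log\al_p(f):=\liminf_{z\to p}\,[k(o,z)-k(o,f(z))].
\]
For $0<A<+\infty$, we write $\br_A(f)$ for the set of $p\in\de D$ such that $f$ has $K$-limit $p$ at $p$ and $\al_p(f)\leq A$.
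\end{definition}

Thus a BRFP $p$ of $f$ is isolated exactly when it is an isolated point of $\br_A(f)$ for $A=\al_p(f)$.

We need two standard properties of horofunctions (cf.\ \cite{Ab1,A}).

\begin{lemma}\label{basic}
Let $p\in\de D$.
\begin{enumerate}
\item If $h_p(z_n)\to-\infty$, then $z_n\to p$.
\item There are points $a_n\in D$ with $k(o,a_n)=n=-h_p(a_n)$. In particular, $a_n\to p$ inside every $K$-region at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu$ be the inner unit normal at $p$. By strong convexity, $\ell(z):=\Re\langle z-p,\nu\rangle$ is positive on $\overline D\setminus\{p\}$. Choose $\rho>0$ so that the Euclidean ball of center $c=p+\rho\nu$ and radius $\rho$ lies in $D$, and let $w=p+\epsilon\nu$ with $0<\epsilon<\rho$. Comparing $k$ with the distances of the right half-plane and of this ball, we get
\[
k(z,w)\geq\tfrac12\log\frac{\ell(z)}{\epsilon},\qquad k(o,w)\leq k(o,c)+\tfrac12\log\frac{2\rho}{\epsilon}.
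\]
Hence $h_p(z)\geq\frac12\log\frac{\ell(z)}{2\rho}-k(o,c)$. So $\ell(z_n)\to0$, which forces $z_n\to p$.

(2) Fix $n$ and let $w_m\to p$. For large $m$, let $x_m$ be the point at distance $n$ from $o$ on a geodesic segment from $o$ to $w_m$, so that $k(x_m,w_m)-k(o,w_m)=-n$. By \eqref{moving}, any limit point of $\{x_m\}$ can be taken as $a_n$.
\end{proof}

Next comes Julia's lemma, together with its converse (cf.\ \cite{A}, \cite[Section 2]{BCD} and, for the metric formulation, \cite[Section 6]{AFGG}).

\begin{lemma}\label{julia}
Let $f\colon D\to D$ be holomorphic, let $p,q\in\de D$ and $0<A<+\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ has $K$-limit $q$ at $p$, and $\al_p(f)\leq A$;
\item[(b)] there is a sequence $\{z_n\}\subset D$ such that $z_n\to p$, $f(z_n)\to q$ and
\[
\limsup_{n\to\infty}\,[k(o,z_n)-k(o,f(z_n))]\leq\tfrac12\log A;
\]
\item[(c)] $h_q\circ f\leq h_p+\frac12\log A$ on $D$.
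\end{enumerate}
\end{lemma}

\begin{proof}
(b)$\Rightarrow$(c). For $x\in D$, let $n\to\infty$ in
\[
k(f(x),f(z_n))-k(o,f(z_n))\leq[k(x,z_n)-k(o,z_n)]+[k(o,z_n)-k(o,f(z_n))].
\]

(c)$\Rightarrow$(a). If $z_n\to p$ inside a $K$-region, then $h_p(z_n)\to-\infty$. Hence $h_q(f(z_n))\to-\infty$, and $f(z_n)\to q$ by Lemma~\ref{basic}.(1). Moreover, the points $a_n\to p$ of Lemma~\ref{basic}.(2) satisfy
\[
k(o,a_n)-k(o,f(a_n))\leq-h_p(a_n)+h_q(f(a_n))\leq\tfrac12\log A.
\]

(a)$\Rightarrow$(b). Take $z_n\to p$ realizing the lower limit which defines $\al_p(f)$. Then $k(o,f(z_n))\to\infty$, so along a subsequence $f(z_n)\to q'\in\de D$. Thus (b) holds with $q'$ in place of $q$, and by the previous implications $f$ has $K$-limit $q'$ at $p$. Hence $q'=\lim f(a_n)=q$.
\end{proof}

\section{Limit points of orbit arcs}\label{Sarcs}

The core of the argument is the next proposition, in which $p$ need not be isolated.

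\begin{proposition}\label{arcs}
Let $(\phi_t)$ be a semigroup on $D$, let $t_0>0$ and put $f=\phi_{t_0}$. Let $p\in\de D$, and suppose that $z_n\to p$, $f(z_n)\to p$ and
\begin{equation}\label{good}
\limsup_{n\to\infty}\,[k(o,z_n)-k(o,f(z_n))]\leq\tfrac12\log A<+\infty.
\end{equation}
\begin{enumerate}
\item There is $C>0$ such that $k(o,z_n)-k(o,\phi_t(z_n))\leq C$ for all $n$ and all $t\in[0,t_0]$.
\item For any choice of $t_n\in[0,t_0]$, all limit points of $\{\phi_{t_n}(z_n)\}$ are in $\br_A(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) With $s=t_0-t$ we have $f=\phi_s\circ\phi_t$, whence
\[
k(o,f(z_n))\leq k(o,\phi_s(o))+k(o,\phi_t(z_n)).
\]
Since $k(o,\phi_s(o))$ is bounded for $s\in[0,t_0]$, the claim follows from \eqref{good}.

(2) Put $w_n=\phi_{t_n}(z_n)$ and $s_n=t_0-t_n$. Passing to a subsequence, assume that $w_n\to q$ and $s_n\to s$. By (1), $q\in\de D$. Fix $x\in D$ and let $x_n=\phi_{s_n}(x)$, so that $x_n\to y:=\phi_s(x)\in D$.

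The map $\phi_{t_n}$ sends the pair $(x_n,z_n)$ to $(f(x),w_n)$, and the map $\phi_{s_n}$ sends the pair $(x,w_n)$ to $(x_n,f(z_n))$. Neither map increases $k$, and therefore
\begin{equation}\label{key}
k(f(x),w_n)-k(x,w_n)\leq k(x_n,z_n)-k(x_n,f(z_n)).
\end{equation}
The left-hand side tends to $h_q(f(x))-h_q(x)$. The right-hand side equals
\[
[k(x_n,z_n)-k(o,z_n)]-[k(x_n,f(z_n))-k(o,f(z_n))]+[k(o,z_n)-k(o,f(z_n))].
\]
Both $z_n$ and $f(z_n)$ tend to $p$, so by \eqref{moving} the first two brackets have the same limit $h_p(y)$. Now \eqref{good} gives $h_q(f(x))-h_q(x)\leq\frac12\log A$. As $x$ is arbitrary, $q\in\br_A(f)$ by Lemma~\ref{julia}.
\end{proof}

\section{Common BRFP's}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p$ be an isolated BRFP of $f=\phi_{t_0}$, and let $A=\al_p(f)$. Lemma~\ref{julia} provides a sequence $\{z_n\}$ as in Proposition~\ref{arcs}.

Let $B$ be an open Euclidean ball centered at $p$, so small that $\de B$ does not meet $\br_A(f)$. For large $n$ the arc $\{\phi_t(z_n)\mid0\leq t\leq t_0\}$ is contained in $B$. Otherwise infinitely many of these arcs, which are connected and start at $z_n\in B$, would meet the compact set $\de B$, and Proposition~\ref{arcs}.(2) would give a point of $\br_A(f)$ on $\de B$. Since $B$ can be taken arbitrarily small, $\phi_t(z_n)\to p$ for all $t\in[0,t_0]$.

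Together with Proposition~\ref{arcs}.(1), this is condition (b) of Lemma~\ref{julia} for $\phi_t$, with $q=p$. Hence $h_p\circ\phi_t\leq h_p+C$ for $t\in[0,t_0]$. Iterating, $h_p\circ\phi_t\leq h_p+mC$ for $t\in[0,mt_0]$ and every integer $m\geq1$. By Lemma~\ref{julia} again, $p$ is a BRFP of every $\phi_t$.
\end{proof}

\begin{remark}
Isolation was used only to find arbitrarily small spheres about $p$ which miss $\br_A(\phi_{t_0})$. So it is enough, for instance, that this set be countable near~$p$.
\end{remark}

\begin{remark}
Besides the metric properties listed at the start of Section~\ref{Sbrfp}, the shape of $D$ entered only through Theorem~\ref{horo} and Lemma~\ref{basic}.(1). All of these hold in bounded strongly pseudoconvex domains with $C^2$ boundary and in smoothly bounded convex domains of finite type, by \cite[Theorem 1.2]{AFGG} and \cite[Proposition 2.11]{AFGK}. Theorem~\ref{main} is therefore true in those domains, with the same proof.
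\end{remark}

An example in \cite{AB} shows that Theorem~\ref{main} fails for non-isolated BRFP's with dilation coefficient $1$. It also fails for non-isolated repelling points, as one sees by adding a rotation to a variant of Ostapyuk's map \cite[Example 6.3]{O}.

\begin{example}
The map $\Psi(z,w)=\bigl(\frac{z-1}{z+1},\frac{2w}{z+1}\bigr)$ identifies the domain of $\C\times\C^2$ where $r:=\Re z-\|w\|^2>0$ with the unit ball $\B^3$, and $1-\|\Psi\|^2=4r/|z+1|^2$. In the coordinates $(u,w_1,w_2)$, where $u=z-2w_1w_2$, we have $r=\Re u-|w_1-\overline{w_2}|^2$. Set
\[
\phi_t(u,w_1,w_2)=(e^tu,\,e^{2\pi it}w_1,\,e^{-2\pi it}w_2).
\]
For $t\geq0$ we have $r\circ\phi_t\geq e^tr$, with equality where $w_1=\overline{w_2}$. So $(\phi_t)$ defines a semigroup on $\B^3$. The map $\phi_1$ is continuous at each boundary point $p_\theta=(0,e^{i\theta},e^{-i\theta})$ and fixes it, with dilation coefficient
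\[
\liminf_{x\to p_\theta}\frac{r(\phi_1(x))}{r(x)}=e>1.
\]
However, $\phi_t(p_\theta)=p_{\theta+2\pi t}$ differs from $p_\theta$ unless $t$ is an integer.
\end{example}

\end{document}
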